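\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6.5in,9in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\z{\mathbf z}
\newcommand\sign{\mathcal S}
\newcommand\HFK{\widehat{\mathit{HFK}}}
\newcommand\Caa{\widetilde C}
\newcommand\Ind{\mathrm{Ind}}
\newcommand\sq[1]{\langle #1\rangle}

\begin{document}

\title{On the knot Floer homology of positive permutation braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torsion was found in knot Floer homology only recently, in knots built for
the purpose. We show that it occurs for fibered knots, and indeed for
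closures of positive braids in which any two strands cross at most once.
Among these knots it is typical: for every finite abelian group $A$, the
proportion of such knots on $m$ strands whose integral knot Floer homology
has $A$ as a direct summand tends to one as $m$ grows. The proofs are
elementary and use grid diagrams.
\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology~\cite{Knots,Rasmussen} assigns to a knot $K\subset S^3$
a finitely generated abelian group $\HFK(K)$, with a Maslov and an Alexander
grading. This group is free for alternating knots~\cite{Alternating} and for
knots with lens space surgeries~\cite{Lens}, and for over twenty years it
was not known whether it could contain torsion.

The question was answered recently by Cheng, Li and Wang~\cite{CLW}. For each
$n\geq 2$ they construct a grid diagram whose chain complex has a simplicial
chain complex as a direct summand, and obtain a knot with a $\Z/n\Z$ summand
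in $\HFK$. Their work raises two further questions, which to our knowledge
have been open. Can torsion occur for fibered knots? And is it exceptional,
as its late discovery would suggest, or common?

In this paper we answer the first question affirmatively, and we answer the
second within a natural family of fibered knots, the closed positive
permutation braids. The Floer homology of such knots is known to be simple
near the top Alexander grading; see~\cite{Cheng} for fibered positive links,
and~\cite{AJMV,Kubota} for knots with a grid diagram whose $O$'s lie on a
diagonal, as ours will. We show that in lower gradings it almost always
contains any prescribed torsion.

We first fix our conventions for the grid complex of~\cite{MOS}, taken with
the signs of~\cite{MOST}. Write $\sq{a,b}$ for the unit square
$[a,a+1]\times[b,b+1]$. A \emph{grid diagram} $G$ of size $N$ places one $X$
and one $O$ in each row and each column of unit squares of the torus
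$\R^2/N\Z^2$. To draw the associated link in $[0,N]^2$, we run from $X$ to
$O$ in each column and from $O$ to $X$ in each row, letting the vertical
segments pass over the horizontal ones.

A \emph{state} is a set of $N$ lattice points, one on each horizontal and
each vertical circle. A \emph{rectangle from $\x$ to $\y$} is an embedded
rectangle whose lower left and upper right corners form $\x\setminus\y$, and
whose other two corners form $\y\setminus\x$. It is \emph{empty} if its
interior misses $\x$. By~\cite{MOST} there is a \emph{sign assignment}
$\sign$, which gives each empty rectangle a sign. The only property of
$\sign$ that we use directly is the following.
\begin{enumerate}
\item[(Sq)] If $r_1*r_2$ and $r_1'*r_2'$ are two decompositions of the same
domain into four distinct empty rectangles, then
$\sign(r_1)\sign(r_2)=-\sign(r_1')\sign(r_2')$.
\end{enumerate}
The complex $\Caa(G)$ is the free abelian group on the states. Its
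differential counts, with signs, the empty rectangles that contain no $X$ and
no $O$. It lowers the Maslov grading by one and preserves the Alexander
grading.

\begin{theorem}[\cite{MOST,Sarkar}]
\label{thm:grid}
If $G$ is a grid diagram of size $N$ for a knot $K$, then
\[
H_*(\Caa(G))\cong \HFK(K)\otimes W^{\otimes(N-1)}
\]
as bigraded groups, where $W$ is free on two generators in bigradings
$(0,0)$ and $(-1,-1)$.
\end{theorem}

Some authors associate the mirror knot to $G$. Mirroring dualizes the complex
and so preserves the torsion subgroup up to isomorphism; the difference is
therefore immaterial here.

A \emph{positive permutation braid} is a positive braid in which no two
strands cross more than once. For each permutation $\pi$ of
$\{0,\dots,m-1\}$ there is exactly one such braid $\beta_\pi$ on $m$ strands
that joins the initial position $\pi(a)$ to the final position $a$ for
all~$a$; see~\cite{EM}. Its closure $K_\pi$ is a knot precisely when $\pi$ is
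an $m$-cycle, and this knot is then fibered~\cite{Stallings}. Positive torus
knots, and more generally Lorenz knots~\cite{BW}, are of this form.

Our main results are as follows.

\begin{theorem}
\label{thm:existence}
Every finite abelian group is a direct summand of $\HFK(K_\pi)$ for some $m$
and some $m$-cycle $\pi$. In particular, the knot Floer homology of fibered
knots contains torsion of every order.
\end{theorem}

\begin{theorem}
\label{thm:random}
Let $A$ be a finite abelian group, and let $\pi$ be chosen uniformly at
random among the $m$-cycles. The probability that $A$ is a direct summand of
$\HFK(K_\pi)$ tends to $1$ as $m\to\infty$.
\end{theorem}

For instance, for each prime $p$, almost all of these knots have larger knot
Floer homology over $\Z/p\Z$ than over $\mathbb Q$. Although
Theorem~\ref{thm:random} implies Theorem~\ref{thm:existence}, we also give
an explicit construction for the latter.

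The proof has two steps. The first is to realize a prescribed complex by
rectangles in a planar grid with many marked squares. This idea is due to
Cheng, Li and Wang~\cite[Section~2]{CLW}, as is the layout that we use, with
a band of lines for each vertex of a bipartite graph and a point for each
edge. We give a variant in which all the rectangles are thin, with a complete
proof. The second step is the new one. We show that this planar complex
splits off from the grid complex of $K_\pi$ as soon as $\pi$ exhibits a
certain finite pattern, whatever $\pi$ does elsewhere. A random cycle has
many nearly independent chances to exhibit the pattern.

The paper is arranged as follows. Section~\ref{sec:board} constructs the
planar complex. Section~\ref{sec:braids} describes a grid diagram for
$K_\pi$ and finds the planar complex inside it. Section~\ref{sec:signs}
treats the signs and proves Theorem~\ref{thm:existence}, and
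Section~\ref{sec:random} proves Theorem~\ref{thm:random}.

\section{A chain complex on a marked board}
\label{sec:board}

\subsection{The algebraic model}

Let $\Delta$ be a finite simplicial complex that is nonempty and has nonzero
reduced homology. Let $U$ be its set of vertices and $V$ its set of maximal
faces. Define a bipartite graph $\Gamma$ on $U\sqcup V$ by joining $u$ to $v$
when $u\notin v$, and let $E$ be its set of edges. Since $\Delta$ is neither
a cone nor a simplex, $\Gamma$ has no isolated vertices.

Let $\Ind(\Gamma)$ be the chain complex generated by the independent sets of
$\Gamma$, including the empty set. It is graded by cardinality and carries
the usual simplicial differential. The next lemma is well known;
compare~\cite{NR}.

\begin{lemma}
\label{lem:ind}
$H_i(\Ind(\Gamma))\cong\widetilde H_{i-2}(\Delta)$.
\end{lemma}

\begin{proof}
An independent set consists of a subset $\sigma\subset U$ together with a set
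of maximal faces containing $\sigma$. Those with $\sigma\in\Delta$ span a
subcomplex, which we filter by $|\sigma|$. Each $\sigma$ contributes to the
associated graded object the augmented chain complex of a nonempty simplex.
Hence this subcomplex is acyclic. The quotient is spanned by the subsets of
$U$ that are not faces of $\Delta$. It is therefore the relative chain
complex of the pair formed by the full simplex on $U$ and $\Delta$, with
degrees raised by one.
\end{proof}

We now replace each vertex of $\Gamma$ by a path. If the vertex $w$ has
degree $d_w$, number the edges $e$ at $w$ by the odd integers
\[
k_w(e)\in\{1,3,\dots,2d_w-1\}.
\]

\begin{definition}
A \emph{position} is a tuple $t=(t_w)_{w\in U\sqcup V}$ of integers with
$0\le t_w\le 2d_w-1$. It is \emph{admissible} if there is no edge $e=uv$ with
both $t_u\ge k_u(e)$ and $t_v\ge k_v(e)$. We write $T$ for the set of
admissible positions, and $|t|$ for the number of odd coordinates of $t$.
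\end{definition}

Decreasing a coordinate preserves admissibility. Because the numbers $k_w(e)$
are odd, so does increasing an odd coordinate by one.

Let $I_w$ be the chain complex with basis $[0],\dots,[2d_w-1]$, where $[k]$
has degree $0$ for even $k$ and degree $1$ for odd $k$. Its differential is
\[
\partial[k]=[k-1]-[k+1]\qquad(k\text{ odd}),
\]
with the convention $[2d_w]=0$. Order the vertices of $\Gamma$. The positions
form a basis of $\bigotimes_w I_w$, graded by $|t|$, and the admissible ones
span a subcomplex $C(T)$.

\begin{lemma}
\label{lem:model}
$H_i(C(T))\cong\widetilde H_{i-2}(\Delta)$.
\end{lemma}

\begin{proof}
Let $J_w$ be the complex generated by $\emptyset$ and $\{w\}$, with
$\partial\{w\}=\emptyset$. Define a chain map $I_w\to J_w$ by sending the
even generators to $\emptyset$, the last generator to $\{w\}$, and the other
odd generators to zero. For $t\in T$, the set
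\[
P(t)=\{w\mid t_w=2d_w-1\}
\]
is independent. The tensor product of these maps therefore restricts to a
chain map $\Phi\colon C(T)\to\Ind(\Gamma)$.

Filter the source by $|P(t)|$ and the target by cardinality. The associated
graded object of the source is a direct sum, over the independent sets $P$,
of complexes spanned by the $t\in T$ with $P(t)=P$. Identify $[2i]$ with the
point $i\in\R$ and $[2i-1]$ with the interval $[i-1,i]$. Up to a shift, the
summand for $P$ is then the cellular chain complex of a subcomplex of the box
$\prod_{w\notin P}[0,d_w-1]$.

This subcomplex contains the origin. It is star-shaped about the origin,
since coordinates may be decreased. Its homology is thus $\Z$, generated by a
vertex, which $\Phi$ sends to $\pm P$. It follows that $\Phi$ is a
quasi-isomorphism, and we conclude by Lemma~\ref{lem:ind}.
\end{proof}

\subsection{The board}

\begin{definition}
A \emph{board} of size $s$ is a planar grid of $s$ horizontal and $s$
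vertical lines, in which some of the $(s-1)^2$ squares are \emph{marked}.
Any number of squares in a row or column may be marked. States and empty
rectangles are defined as before, except that rectangles must lie in the
plane. A rectangle is \emph{free} if it is empty and contains no marked
square.
\end{definition}

We construct a board $B(\Delta)$ of size $s=3|E|$. Its horizontal lines are,
from bottom to top:
\begin{itemize}
\item for each $u\in U$, a \emph{band} of $2d_u$ consecutive lines, numbered
$0,\dots,2d_u-1$ upwards;
\item a line $h_v$ for each $v\in V$;
\item a line $h_{v,k}$ for each $v\in V$ and each even $k$ with $0<k<2d_v$.
\end{itemize}
The vertical lines are defined in the same way from left to right, with the
roles of $U$ and $V$ exchanged. Thus there is a vertical band for each
$v\in V$, followed by lines $h_u$ and then by lines $h_{u,k}$.

The $k$th \emph{row} of the band of $u$ is the row between its lines $k-1$
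and $k$. In this row we define a \emph{horizontal corridor} $R(u,k)$ as
follows.
\begin{itemize}
\item If $k$ is even, $R(u,k)$ consists of the squares between $h_u$ and
$h_{u,k}$.
\item If $k=k_u(e)$ with $e=uv$, then $R(u,k)$ consists of the squares
between line $k_v(e)$ of the band of $v$ and $h_u$.
\end{itemize}
The columns of the band of $v$, and the \emph{vertical corridors} $R(v,k)$,
are defined symmetrically. We mark every square that lies in no corridor.

Two features of this arrangement will be used repeatedly. First, horizontal
corridors in adjacent rows belong to the same band, say that of $u$, and lie
on opposite sides of $h_u$. The symmetric statement holds for vertical
corridors. Second, for an edge $e=uv$, let $c_e$ be the square in row
$k_u(e)$ of the band of $u$ and column $k_v(e)$ of the band of $v$. It lies
just to the left of $R(u,k_u(e))$ and just below $R(v,k_v(e))$, so it is
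marked.

Given $t\in T$, a vertex $w$ and $1\le k\le 2d_w-1$, put
\[
\lambda_w(k)=\begin{cases}k&\text{if }t_w<k,\\ k-1&\text{if }t_w\ge k.\end{cases}
\]
The numbers $t_w,\lambda_w(1),\dots,\lambda_w(2d_w-1)$ run through the lines
of the band of $w$ exactly once. Hence the following points form a state
$\x(t)$:
\begin{itemize}
\item for each vertex $w$, the point $p_w$ where $h_w$ meets line $t_w$ of
the band of $w$;
\item for each $w$ and each even $k$ with $0<k<2d_w$, the point $p_{w,k}$
where $h_{w,k}$ meets line $\lambda_w(k)$ of that band;
\item for each edge $e=uv$, the point where line $\lambda_u(k_u(e))$ of the
band of $u$ meets line $\lambda_v(k_v(e))$ of the band of $v$. We call this
point both $p_{u,k_u(e)}$ and $p_{v,k_v(e)}$.
\end{itemize}
Distinct positions give distinct states. Observe that $p_{u,k}$ lies to the
left of $h_u$ when $k$ is odd, and to its right when $k$ is even.

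\begin{lemma}
\label{lem:thin}
Every free rectangle on $B(\Delta)$ has height one or width one.
\end{lemma}

\begin{proof}
Otherwise there is a $2\times2$ block of unmarked squares. Two squares in the
same column of the block cannot both lie in horizontal corridors, and two in
the same row cannot both lie in vertical corridors. Going around the block,
we see that one diagonal pair of squares lies in horizontal corridors and the
other in vertical corridors. The first pair forces the center of the block to
lie on a line $h_u$. The second forces it to lie on a line of a vertical
band. These are different vertical lines, a contradiction.
\end{proof}

\begin{prop}
\label{prop:board}
Let $t\in T$. The free rectangles that start or end at $\x(t)$ correspond
bijectively to the positions $t'\in T$ that differ from $t$ by $\pm1$ in a
single coordinate. If $\{t_w,t'_w\}=\{k-1,k\}$, then the rectangle is the
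corridor $R(w,k)$. It joins $\x(t)$ and $\x(t')$, and it starts at the state
whose $w$-coordinate is odd.
\end{prop}

\begin{proof}
Consider a free rectangle of height one whose row belongs to no band. All its
squares lie in vertical corridors, so it is a single square, in a column of a
band. The symmetric statement holds for rectangles of width one. By
Lemma~\ref{lem:thin} and symmetry, it is therefore enough to examine the
rectangle $r$ spanned by the two points of $\x(t)$ on lines $k-1$ and $k$ of
the band of some $u\in U$. This rectangle is automatically empty.

Suppose first that $t_u\notin\{k-1,k\}$. The two points are then $p_{u,j}$
and $p_{u,j+1}$ for some $j$, and they lie on opposite sides of $h_u$. So $r$
contains both squares of its row that are adjacent to $h_u$. Only one of them
is in $R(u,k)$, and neither is in a column of a band. Thus $r$ contains a
marked square.

Suppose now that $t_u\in\{k-1,k\}$. The two points are $p_u$ and $p_{u,k}$.
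Exchanging their heights replaces $t_u$ by the other element of $\{k-1,k\}$;
call the resulting position $t'$. There are three cases.
\begin{itemize}
\item If $k$ is even, then $r=R(u,k)$ and $t'$ is admissible.
\item If $k=k_u(e)$ with $e=uv$ and $t_v<k_v(e)$, then again $r=R(u,k)$ and
$t'$ is admissible.
\item If $k=k_u(e)$ with $e=uv$ and $t_v\ge k_v(e)$, then
$r=R(u,k)\cup c_e$ is not free. Here $t_u=k-1$ because $t$ is admissible, so
$t'$ is not admissible.
\end{itemize}

Finally we check the direction. If $k$ is odd and $t_u=k$, then $p_u$ is the
upper right corner of $r$. If $k$ is even and $t_u=k-1$, then $p_u$ is its
lower left corner. In both cases $r$ starts at the state with odd
$u$-coordinate.
\end{proof}

\section{Grid diagrams for permutation braids}
\label{sec:braids}

\subsection{The diagram}

Let $\pi$ be an $m$-cycle on $\{0,\dots,m-1\}$, with $m\geq2$. Define a grid
diagram $G_\pi$ of size $2m$ by placing
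\begin{itemize}
\item an $O$ in $\sq{a,\,2m-1-a}$ for $0\le a<2m$;
\item an $X$ in $\sq{a,\pi(a)}$ for $0\le a<m$;
\item an $X$ in $\sq{a,a}$ for $m\le a<2m$.
\end{itemize}
Column $a$ and row $b$ are the column and the row containing $\sq{a,b}$.

\begin{lemma}
\label{lem:braid}
The diagram $G_\pi$ represents $K_\pi$.
\end{lemma}

\begin{proof}
Starting from the $X$ in column $a<m$, the knot runs up column $a$, to the
right along row $2m-1-a$, down column $2m-1-a$, and to the left along
row~$a$. These paths wind clockwise around the point $(m,m)$, and they are
nested outside the quadrant $[0,m]^2$. So the diagram is a closed braid on
$m$ strands, with all its crossings in that quadrant.

Within the quadrant, the strand entering along row $\pi(a)$ leaves along
column $a$. For $a'<a$, the two corresponding strands cross once if
$\pi(a')>\pi(a)$, and otherwise not at all. At every crossing the upper
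strand points up and the lower strand points left, so every crossing is
positive.
\end{proof}

We next locate the rectangles that can contribute to the differential. Let
\[
\Omega=\{(a,b)\in\R^2\mid 0\le a+b\le 2m,\ |a-b|\le 2m\}.
\]

\begin{lemma}
\label{lem:diamond}
A rectangle in $G_\pi$ that contains no $X$ and no $O$ lifts to a rectangle
contained in $\Omega$.
\end{lemma}

\begin{proof}
Choose any lift. As $\sq{a,b}$ ranges over its unit squares, the values of
$a+b$ form an interval of integers, and so do the values of $a-b$. A square
with $a+b\equiv-1\pmod{2m}$ contains an $O$. After a translation we may
therefore assume that $0\le a+b\le2m-2$ for all the squares.

A square in this range with $a-b=2m$ has $m\le a<2m$ and
$b\equiv a\pmod{2m}$, so it contains an $X$. The same is true of its
translates by multiples of $(2m,-2m)$. Hence no square of the lift has
$a-b\equiv 2m\pmod{4m}$. After translating by such a multiple, we have
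$|a-b|\le 2m-1$ for all the squares.
\end{proof}

\subsection{Displaying a board}

Let $B$ be a board of size $s\geq 2$, and let $L=\{l_1<\dots<l_s\}$ be a
subset of $\{1,\dots,m-1\}$. Identify the $i$th horizontal and vertical lines
of $B$ with the lines at coordinate $l_i$. The square $(i,j)$ of $B$, for
$1\le i,j\le s-1$, then becomes the \emph{cell}
$[l_i,l_{i+1}]\times[l_j,l_{j+1}]$ of $G_\pi$.

\begin{definition}
\label{def:display}
The cycle $\pi$ \emph{displays $B$ along $L$} if the following hold.
\begin{enumerate}
\item[(D1)] A cell contains an $X$ if and only if the corresponding square of
$B$ is marked.
\item[(D2)] For each $l\in L$, we have $\pi(l-1)<l_1$ and
$\pi^{-1}(l-1)<l_1$, and also $\pi(l)\ge l_s$ and $\pi^{-1}(l)\ge l_s$.
\item[(D3)] There is an $X$ in $[0,l_1]\times[l_s,m]$ and an $X$ in
$[l_s,m]\times[0,l_1]$.
\end{enumerate}
\end{definition}

Working modulo $2m$, let
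\[
\z=\{(a,-a)\mid a\notin L\cup(-L)\}\ \cup\ \{(-l,-l)\mid l\in L\}.
\]
This set has exactly one point on each horizontal or vertical circle whose
coordinate is not in $L$, and none on the other circles. So $\x\cup\z$ is a
state of $G_\pi$ for every state $\x$ of $B$.

\begin{prop}
\label{prop:freeze}
Suppose that $\pi$ displays $B$ along $L$, and let $\x$ be a state of $B$.
The empty rectangles of $G_\pi$ that contain no $X$ or $O$ and start (or end)
at $\x\cup\z$ are precisely the free rectangles of $B$ that start (or end)
at~$\x$.
\end{prop}

\begin{proof}
The region $[l_1,l_s]^2$ contains no $O$ and no point of $\z$. By (D1), the
assertion thus holds for rectangles inside this region. We must show that any
rectangle $r$ containing no $X$ or $O$, with two opposite corners in
$\x\cup\z$, lies inside it.

Lift $r$ to $\Omega$ by Lemma~\ref{lem:diamond}. Each point of $\x$ has a
unique lift to $\Omega$, and it lies in $L\times L$. So it suffices to show
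that neither of the two corners belongs to $\z$. The lifts to $\Omega$ of
points of $\z$ all lie on $\partial\Omega$, and have one of the forms
\[
(a,-a),\qquad (a,2m-a),\qquad (-l,2m-l),\qquad (2m-l,-l),
\]
with $l\in L$. As $r\subset\Omega$, a point of the first form can only be the
lower left corner of $r$. Likewise, points of the other three forms can only
be its upper right, upper left and lower right corners, respectively. This
leaves four cases, and in each we find an $X$ in $r$.

\smallskip
\emph{Case 1: the lower left corner is $(a,-a)$ and the upper right corner is
$(l,l')\in\x$.} If $a\ge0$, then $r$ contains $[l-1,l]\times[0,l']$. By (D2)
it contains the $X$ of column $l-1$. If $a<0$, then $r$ contains
$[0,l]\times[l'-1,l']$, and hence the $X$ of row $l'-1$.

\smallskip
\emph{Case 2: the lower left corner is $(l,l')\in\x$ and the upper right
corner is $(a,2m-a)$.} If $a\le m$, then $r$ contains $[l,l+1]\times[l',m]$.
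By (D2) it contains the $X$ of column $l$. If $a>m$, then $r$ contains
$[l,m]\times[l',l'+1]$, and hence the $X$ of row $l'$.

\smallskip
\emph{Case 3: the lower left corner is $(a,-a)$ and the upper right corner is
$(a',2m-a')$.} Reflection in the diagonal changes the sign of $a$ and
replaces $\pi$ by $\pi^{-1}$, so we may assume that $a\ge0$. If $a'\le m$,
then $r$ contains $[a,a+1]\times[0,m]$, and hence the $X$ of column $a$.

Suppose that $a'>m$. The lower right corner $(a',-a)$ lies in $\Omega$, so
$a\le 2m-a'<m$. If $a=0$, then $r$ contains $[0,m]\times[0,1]$, and hence the
$X$ of row $0$. If $a>0$, then $r$ contains $[a,m]\times[0,a]$. Since $\pi$
is an $m$-cycle, there is some $c\ge a$ with $\pi(c)<a$, and $r$ contains the
$X$ of column $c$.

\smallskip
\emph{Case 4: the two corners are the upper left and lower right ones, and at
least one is in $\z$.} If the upper left corner is $(-l,2m-l)$, then the
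lower right corner either lies in $L\times L$ or has the form $(2m-l',-l')$.
Either way $r$ contains $[0,l_1]\times[l_s,m]$. Symmetrically, if the lower
right corner is in $\z$, then $r$ contains $[l_s,m]\times[0,l_1]$. Both
regions contain an $X$ by (D3).
\end{proof}

\begin{lemma}
\label{lem:word}
A board of size $s\ge 2$ with $\mu$ marked squares is displayed by some
$m$-cycle with $m=6s+4\mu$.
\end{lemma}

\begin{proof}
Form a cyclic word in the letters $0,\dots,s$ by concatenating, in any order,
the blocks
\[
0\,i\,0\quad(0\le i\le s-1),\qquad s\,i\,s\quad(1\le i\le s),\qquad
0\,i\,j\,0\quad((i,j)\text{ marked}).
\]
Its length is $m$. For $0\le i\le s+1$, let $l_i$ be the number of
occurrences of letters smaller than $i$, and put $L=\{l_1,\dots,l_s\}$. Label
the occurrences of the letter $i$ bijectively by $l_i,\dots,l_{i+1}-1$. Do
this so that the middle letter of $0\,i\,0$ has label $l_{i+1}-1$, and the
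middle letter of $s\,i\,s$ has label $l_i$. These requirements are
compatible, because every letter occurs at least twice.

Let $\pi$ send each label to the next one in the cyclic word. Then $\pi$ is
an $m$-cycle. For $1\le i,j\le s-1$, the letter $j$ immediately follows the
letter $i$ only in a block $0\,i\,j\,0$, which gives (D1). The choice of
labels gives (D2). Finally, there is a junction between blocks at which $s$
follows $0$, and another at which $0$ follows $s$. This gives (D3).
\end{proof}

\section{Signs}
\label{sec:signs}

Suppose that $\pi$ displays $B(\Delta)$. By Propositions~\ref{prop:board}
and~\ref{prop:freeze}, no rectangle counted in the differential joins a state
of the form $\x(t)\cup\z$, with $t\in T$, to a state not of this form. These
states therefore span a direct summand $D$ of the complex $\Caa(G_\pi)$.
Moreover, the bijection $t\mapsto\x(t)\cup\z$ matches the differentials of
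$C(T)$ and $D$ term by term, up to sign. It remains to compare the signs. We
do so by a cocycle argument, like the one used in~\cite{MOST} for the
uniqueness of sign assignments.

\begin{prop}
\label{prop:signs}
The complex $D$ lies in a single Alexander grading. It is isomorphic to
$C(T)$, up to a shift of the Maslov grading.
\end{prop}

\begin{proof}
Regard $T$ as a set of lattice points in $\R^{U\sqcup V}$. Let $Q$ be the
union of the unit lattice cubes, of all dimensions, whose vertices lie in
$T$. Since $T$ is closed under decreasing coordinates, $Q$ is star-shaped
about the origin, and hence contractible. Its edges correspond to the terms
of either differential. Because $Q$ is connected, the Alexander grading is
constant on $D$, and the Maslov grading of $\x(t)\cup\z$ differs from $|t|$
by a constant.

Each edge of $Q$ carries two signs, one from $C(T)$ and one from $\sign$.
Consider a square of $Q$, in the directions $w$ and $w'$. It has one vertex
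at which both of these coordinates are odd, and an opposite vertex at which
both are even. The two paths from the first vertex to the second are the two
orders in which the coordinates can be changed.

The signs from $C(T)$ multiply to $-1$ around the square, by the sign rule
for tensor products. By Proposition~\ref{prop:board}, the two paths also give
two decompositions of the same domain $R(w,k)+R(w',k')$ into empty
rectangles. By (Sq), the signs from $\sign$ multiply to $-1$ around the
square as well.

The product of the two signs is thus a $1$-cocycle on $Q$ with values in
$\{\pm1\}$. It is the coboundary of some function $f\colon T\to\{\pm1\}$, and
the map $t\mapsto f(t)\cdot(\x(t)\cup\z)$ is the required isomorphism.
\end{proof}

\begin{prop}
\label{prop:summand}
For every finite abelian group $A$ there is a board $B$ with the following
property: whenever a cycle $\pi$ displays $B$, the group $A$ is a direct
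summand of $\HFK(K_\pi)$.
\end{prop}

\begin{proof}
We may assume that $A\neq0$. Write $A=\bigoplus_{i=1}^r\Z/q_i\Z$, with each
$q_i$ a prime power. Let $\Delta$ be a triangulated wedge of Moore spaces
with $\widetilde H_i(\Delta)\cong\Z/q_i\Z$ for $1\le i\le r$, and take
$B=B(\Delta)$.

Let $\delta$ denote the Maslov grading minus the Alexander grading. Suppose
that $\pi$ displays $B$. By Lemma~\ref{lem:model} and
Proposition~\ref{prop:signs}, there is an integer $c$ such that, for each
$i$, the group $\Z/q_i\Z$ is a direct summand of the part of
$H_*(\Caa(G_\pi))$ with $\delta=i+c$.

Both generators of $W$ have $\delta=0$. By Theorem~\ref{thm:grid} and
Lemma~\ref{lem:braid}, this part is therefore a direct sum of copies of the
part of $\HFK(K_\pi)$ with $\delta=i+c$. The decomposition of a finitely
generated abelian group into indecomposable summands is unique, so the latter
group also has a summand $\Z/q_i\Z$. These $r$ summands lie in different
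$\delta$-gradings, and together they form a summand isomorphic to~$A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Apply Lemma~\ref{lem:word} to the board given by
Proposition~\ref{prop:summand}.
\end{proof}

\section{Random permutations}
\label{sec:random}

Throughout this section $\pi$ is a uniformly random $m$-cycle, and all limits
are taken as $m\to\infty$. An \emph{arrow} is an ordered pair $a\to b$ of
elements of $\{0,\dots,m-1\}$, and it \emph{occurs} if $\pi(a)=b$.

Consider $n<m$ distinct arrows. If they form a disjoint union of directed
paths, then contracting them shows that they all occur in exactly $(m-n-1)!$
cycles. Otherwise they cannot all occur. For fixed $n$, the probability that
they all occur is thus
\begin{equation}
\label{eq:arrows}
\frac{1}{(m-1)(m-2)\cdots(m-n)}=(1+o(1))\,m^{-n}
\end{equation}
in the first case, and zero in the second.

\begin{prop}
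\label{prop:random}
Let $B$ be a board of size $s\ge2$. With probability tending to one, $\pi$
displays $B$ along some set $L$.
\end{prop}

\begin{proof}
Let $\Lambda_-$ be the set of integers in $[0,m/4)$, and $\Lambda_+$ the set
of integers in $[3m/4,m)$. Put $\ell=\lfloor\sqrt m\rfloor$. Fix an integer
$k\geq1$, and for $0\le j<k$ define
\[
L_j=\bigl\{\lfloor m/2\rfloor+(js+i)\ell \bigm| 1\le i\le s\bigr\}.
\]
We take $m$ large enough that $\ell\ge2$ and that all these sets lie in
$[m/3,2m/3]$. Consider the following events.
\begin{itemize}
\item $F$: some arrow from $\Lambda_-$ to $\Lambda_+$ occurs, and so does
some arrow from $\Lambda_+$ to $\Lambda_-$.
\item $Y_j$: for each $l\in L_j$, we have $\pi^{\pm1}(l-1)\in\Lambda_-$ and
$\pi^{\pm1}(l)\in\Lambda_+$.
\item $Z_j$: the event $Y_j$ holds, and (D1) holds for $L_j$.
\end{itemize}
The event $F$ implies (D3) for every $L_j$, and $Y_j$ implies (D2) for $L_j$.
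Thus $\pi$ displays $B$ as soon as $F$ and some $Z_j$ hold.

By~\eqref{eq:arrows}, for any fixed $n$, the probability that none of
$\pi(0),\dots,\pi(n-1)$ lies in $\Lambda_+$ tends to $(3/4)^n$. The same
argument applies with $\Lambda_-$ and $\Lambda_+$ exchanged. As $n$ is
arbitrary, $\Pr(F)\to1$.

We now show that the events $Z_j$ are asymptotically independent, with a
positive limiting probability. Fix a nonempty set $J\subset\{0,\dots,k-1\}$,
and put $Y=\bigcap_{j\in J}Y_j$ and $g=4s|J|$. The cells determined by the
sets $L_j$, for $j\in J$, are $\ell\times\ell$ squares with disjoint
interiors. Let $N_1,\dots,N_r$ be the numbers of $X$'s in these cells. We
claim that for any fixed $n_1,\dots,n_r\ge0$,
\begin{equation}
\label{eq:moments}
\mathbb E\Bigl[\mathbf 1_Y\prod_{i=1}^rN_i(N_i-1)\cdots(N_i-n_i+1)\Bigr]
\longrightarrow 4^{-g}.
\end{equation}

The left side is a sum, over certain choices of $n=g+\sum n_i$ arrows, of the
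probability that all the chosen arrows occur. First we choose $g$ arrows
witnessing $Y$. Each has one prescribed endpoint, of the form $l-1$ or $l$,
and one endpoint ranging over $\Lambda_-$ or $\Lambda_+$. Then, for each $i$,
we choose an ordered list of $n_i$ distinct arrows in the $i$th cell. Each of
these has both endpoints ranging over intervals of length $\ell$ in
$[m/3,2m/3]$. The $n$ arrows are always distinct, and the number of choices
is
\[
(1+o(1))\,(m/4)^g\,\ell^{2(n-g)}=(1+o(1))\,4^{-g}m^n.
\]
Every variable endpoint ranges over a set whose size tends to infinity. So
for all but a proportion $o(1)$ of the choices, the variable endpoints differ
from one another and from the prescribed ones. In that case the arrows form
disjoint directed paths. Now~\eqref{eq:moments} follows
from~\eqref{eq:arrows}.

Taking all $n_i=0$ gives $\Pr(Y)\to4^{-g}$. Hence, conditionally on $Y$, all
joint factorial moments of $N_1,\dots,N_r$ tend to $1$. By the method of
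moments~\cite[Theorem~6.10]{JLR}, these variables converge in distribution,
conditionally on $Y$, to independent Poisson variables of mean $1$. If $B$
has $\mu$ marked squares, we obtain
\[
\Pr\Bigl(\bigcap_{j\in J}Z_j\Bigr)\longrightarrow\rho^{|J|},
\qquad\text{where}\quad
\rho=4^{-4s}\,(1-e^{-1})^{\mu}\,e^{-((s-1)^2-\mu)}>0.
\]
By inclusion and exclusion, the probability that none of
$Z_0,\dots,Z_{k-1}$ holds tends to $(1-\rho)^k$. The upper limit of the
probability that $\pi$ fails to display $B$ is therefore at most
$(1-\rho)^k$. Since $k$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Apply Proposition~\ref{prop:random} to the board given by
Proposition~\ref{prop:summand}.
\end{proof}

\begin{remark}
The constant $\rho$ is extremely small, so Theorem~\ref{thm:random} says
nothing about knots of tabulated size. The argument also relies on the $O$'s
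lying along a diagonal, which is what allows the points of $\z$ to be held in
place. We do not know whether torsion is typical when both the $X$'s and the
$O$'s are placed at random, or whether it occurs for Lorenz knots.
\end{remark}

\end{document}
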